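\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hd}{\dot{\mathfrak{h}}}
\newcommand{\wt}{\widetilde}
\newcommand{\vep}{\boldsymbol{\epsilon}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\EMS}{\mathcal{E}^{\mathrm{MS}}}
\newcommand{\EVM}{\mathcal{E}^{\mathrm{VM}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
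\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the semiclassical limit from the Maxwell--Schr\"odinger equations to the Vlasov--Maxwell system for extended charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leopold and Saffirio proved that, for extended charges, the fermionic Maxwell--Schr\"odinger equations are approximated by the Vlasov--Maxwell system in a Sobolev trace norm, with an explicit error of the order of the semiclassical parameter $\eps$. We give a short, self-contained proof of their theorem. For a plane wave, the commutator and the quantized Poisson bracket are a finite difference and a derivative along one curve of operators. Stability and consistency then both follow from Taylor's formula in one variable. The proof needs less regularity of the classical field, and it gives an error of order $\eps^2$ when the particle distribution has one more derivative.
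\end{abstract}

\section{Introduction}

The Vlasov--Maxwell system describes a collisionless plasma together with the radiation it produces. For non-relativistic particles with charge distribution $\kappa$, and in the Coulomb gauge, the unknowns are a phase space density $\wt W_t(x,v)$ and a mode function $\wt\alpha_t(k,\lambda)$, with $x,v,k\in\R^3$ and $\lambda\in\{1,2\}$. They solve
\begin{equation}\label{eq:VM}
\begin{cases}
\partial_t\wt W_t=\{\wt H_t,\wt W_t\}, & \wt H_t=|v-\wt a_t|^2+K*\wt\rho_t,\\
i\partial_t\wt\alpha_t=|k|\wt\alpha_t-S[\wt J_t], &
\end{cases}
\end{equation}
where $\{H,f\}=\nabla_xH\cdot\nabla_vf-\nabla_vH\cdot\nabla_xf$ and
\[
\wt a_t=a_{\wt\alpha_t},\qquad \wt\rho_t=\int\wt W_t\,dv,\qquad \wt J_t=2\int(v-\wt a_t)\wt W_t\,dv .
\]
The interaction potential is $K=\frac1{8\pi}\kappa*\kappa*|\cdot|^{-1}$. The smeared vector potential (denoted by $\kappa*\boldsymbol A_\alpha$ in \cite{LS}) and the source term are
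\begin{subequations}\label{eq:aS}
\begin{align}
a_\alpha(x)&=2\re\sum_{\lambda=1,2}\int\frac{\F[\kappa](k)}{\sqrt{2|k|}}\,\vep_\lambda(k)\,e^{ik\cdot x}\alpha(k,\lambda)\,dk,\label{eq:a}\\
S[J](k,\lambda)&=\sqrt{4\pi^3/|k|}\;\F[\kappa](k)\,\vep_\lambda(k)\cdot\F[J](k).
\end{align}
\end{subequations}
Here $\F$ is the unitary Fourier transform and $\vep_1(k),\vep_2(k)$ is a real orthonormal basis of $k^\perp$, so that $\nabla\cdot a_\alpha=0$.

The quantum counterpart of \eqref{eq:VM} for $N$ fermions is the Maxwell--Schr\"odinger system. With $\eps=N^{-1/3}$ and $p=-i\eps\nabla$, it reads
\begin{equation}\label{eq:MS}
\begin{cases}
i\eps\partial_t\omega_t=[h_t-X_t,\omega_t], & h_t=(p-a_t)^2+K*\rho_t,\\
i\partial_t\alpha_t=|k|\alpha_t-S[J_t], &
\end{cases}
\end{equation}
where $\omega_t$ is a density matrix on $L^2(\R^3)$, $a_t=a_{\alpha_t}$, and
\begin{gather*}
\rho_t(x)=N^{-1}\omega_t(x;x),\qquad J_t(x)=N^{-1}(p\,\omega_t+\omega_t\,p)(x;x)-2\rho_t(x)a_t(x),\\
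X_t(x;y)=N^{-1}K(x-y)\,\omega_t(x;y).
\end{gather*}
Leopold and Saffirio \cite{LS} showed that \eqref{eq:VM} approximates \eqref{eq:MS} up to an error of order $\eps$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Heuristic discussion}

The two systems are linked by the Weyl quantization
\begin{equation}\label{eq:Weyl}
\Op(f)(x;y)=N\int f\Big(\frac{x+y}2,v\Big)e^{iv\cdot(x-y)/\eps}\,dv .
\end{equation}
Since $\nabla\cdot a_t=0$, their Hamiltonians have the form
\begin{equation}\label{eq:b}
h_t=p^2+b_t(x,p),\qquad \wt H_t=|v|^2+\wt b_t(x,v),\qquad b_t(x,v)=|a_t|^2+K*\rho_t-2a_t\cdot v,
\end{equation}
with $\wt b_t$ defined likewise from $\wt a_t$ and $\wt\rho_t$. For the kinetic energy, $\frac1{i\eps}$ times the commutator is exactly the quantized Poisson bracket. Hence $\omega_t$ and $\Op(\wt W_t)$ can drift apart for three reasons only. The coefficients $b_t$ and $\wt b_t$ differ (stability), the commutator with $\wt b_t(x,p)$ is only approximately a Poisson bracket (consistency), and the exchange term $X_t$ has no classical analogue.

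To understand the first two effects, consider a plane wave and the curve
\[
\theta\longmapsto e^{i(1+\theta)k\cdot x/2}\,\Op(f)\,e^{i(1-\theta)k\cdot x/2},\qquad -1\le\theta\le1 .
\]
The difference of its endpoints is $[e^{ik\cdot x},\Op(f)]$, and twice its derivative at $\theta=0$ is $i\eps\Op\{e^{ik\cdot x},f\}$. Each derivative in $\theta$ gains a factor $\eps|k|$. Stability should therefore be the mean value inequality for this curve, and consistency should be Taylor's formula. Lemma~\ref{lem:comm} makes this precise.

\subsection{Notation}

We write $\jp z=(1+|z|^2)^{1/2}$ and $z=(x,v)$. The space $H^\sigma_m$ has the norm $\norm f_{H^\sigma_m}^2=\sum_{|\beta|\le\sigma}\norm{\jp z^m\partial_z^\beta f}_{L^2(\R^6)}^2$, and we abbreviate
\[
|f|_n=\sum_{j=0}^6\eps^j\norm f_{H_7^{j+n}} .
\]
For mode functions, $\norm\alpha_{\fh_s}=\norm{\jp k^s\alpha}_{L^2}$ and $\norm\alpha_{\hd_s}=\norm{|k|^s\alpha}_{L^2}$. The norm of an intersection is the sum of the norms. For functions on $\R^3$ we use
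\[
\norm\phi_{\A_n}=\int\jp k^n|\F[\phi](k)|\,dk,
\]
which controls $n$ derivatives of $\phi$ in $L^\infty$. If $b(x,v)=b^0(x)+\vb(x)\cdot v$, we set $b(x,p)=b^0(x)+\vb(x)\cdot p$ and $\norm b_{\A_n}=\norm{b^0}_{\A_n}+\norm{\vb}_{\A_n}$.

The Schatten classes on $L^2(\R^3)$ are denoted by $\fS^q$, and $\fS^{2,1}$ is the space of self-adjoint $G$ with $(1-\Delta)G(1-\Delta)\in\fS^1$. We put
\[
D=\jp p=\sqrt{1-\eps^2\Delta},\qquad \norm G_*=N^{-1}\norm{DGD}_{\fS^1}.
\]
Products with unbounded operators, and derivatives and integrals of operators, are understood as forms on Schwartz functions. The number $N\norm G_*$ is the supremum of $\sum_j|\langle D\varphi_j,GD\psi_j\rangle|$ over finite orthonormal families $(\varphi_j)$, $(\psi_j)$ of Schwartz functions. Thus $\norm{\int G_s\,ds}_*\le\int\norm{G_s}_*\,ds$, and the usual bounds on Taylor remainders hold in this norm. Constants $C$ depend only on $\kappa$.

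\subsection{Organisation of the paper}

Section~\ref{sec:main} states the theorem and relates it to earlier work. Section~\ref{sec:prelim} contains four lemmas, from which the theorem is deduced in Section~\ref{sec:proof}. The conservation laws used there are verified in Section~\ref{sec:cons}.

\section{Main results}\label{sec:main}

We work under the following condition on the charge distribution.

\begin{assumption}\label{ass}
The function $\kappa\in L^1(\R^3)$ is real and even, and $(-\Delta)^{1/4}\kappa\in L^2(\R^3)$.
\end{assumption}

This is the form of the condition used in \cite{L}. It holds in particular if the exponent $1/4$ is replaced by $1/2$, as in the preprint version of \cite{LS}. It implies that $\F[\kappa]$ is real and bounded, and that
\begin{equation}\label{eq:kappa}
\jp k^{3/2}|k|^{-1}\F[\kappa]\in L^2(\R^3).
\end{equation}

Throughout the paper, $(\omega_t,\alpha_t)$ is a solution of \eqref{eq:MS} with
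\begin{equation}\label{eq:classMS}
\begin{gathered}
\omega\in C(\R_+;\fS^{2,1})\cap C^1(\R_+;\fS^1),\qquad 0\le\omega_0\le1,\qquad\Tr\omega_0=N,\\
\alpha\in C(\R_+;\fh_{1/2}\cap\hd_{-1/2})\cap C^1(\R_+;\hd_{-1/2}),
\end{gathered}
\end{equation}
and $(\wt W_t,\wt\alpha_t)$ is a distributional solution of \eqref{eq:VM}, taken continuous in time, with
\begin{equation}\label{eq:classVM}
\wt W\in L^\infty_{\rm loc}(\R_+;H^8_7),\qquad\wt W_0\ge0,\qquad\wt\alpha\in L^\infty_{\rm loc}(\R_+;\fh_2\cap\hd_{-1/2}).
\end{equation}
Both may depend on $N$. These classes contain the solutions to which \cite[Theorem 2.1]{LS} refers. Existence and uniqueness are separate results \cite[Propositions 2.1 and 2.2]{LS}, which we neither use nor reprove. The energies are
\begin{align*}
\EMS&=\Tr\big((p-a_t)^2\omega_t\big)+\tfrac12\Tr\big((K*\rho_t-X_t)\omega_t\big)+N\norm{\alpha_t}_{\hd_{1/2}}^2,\\
\EVM&=\int|v-\wt a_t|^2\,\wt W_t\,dz+\tfrac12\int\wt\rho_t\,K*\wt\rho_t\,dx+\norm{\wt\alpha_t}_{\hd_{1/2}}^2 .
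\end{align*}
The following standard facts are proved in Section~\ref{sec:cons}.

\begin{proposition}\label{prop:cons}
The energies $\EMS$ and $\EVM$ do not depend on $t$. For all $t\ge0$ we have $0\le\omega_t\le1$, $\Tr\omega_t=N$, $\wt W_t\ge0$, $\norm{\wt W_t}_{L^1}=\norm{\wt W_0}_{L^1}$, and
\begin{equation}\label{eq:apriori}
\norm{\alpha_t}_{\hd_{1/2}}^2\le N^{-1}\EMS+\frac{K(0)}{2N},\qquad\norm{\wt\alpha_t}_{\hd_{1/2}}^2\le\EVM .
\end{equation}
\end{proposition}

We can now state the theorem.

\begin{theorem}\label{thm}
Let Assumption~\ref{ass}, \eqref{eq:classMS} and \eqref{eq:classVM} hold. Set $\wt\omega_t=\Op(\wt W_t)$ and
\begin{align*}
\Xi(t)&=N^{-1}\big\|\sqrt{1-\eps^2\Delta}\,(\omega_t-\wt\omega_t)\sqrt{1-\eps^2\Delta}\big\|_{\fS^1}+\norm{\alpha_t-\wt\alpha_t}_{\hd_{-1/2}\cap\hd_{1/2}},\\
\Lambda&=1+N^{-1}|\EMS|+\EVM+\norm{\wt W_0}_{L^1}.
\end{align*}
Then, for all $t\ge0$,
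\begin{equation}\label{eq:main}
\Xi(t)\le\big(\Xi(0)+\eps\,\wt C(t)\big)e^{C(t)},
\end{equation}
where
\begin{align*}
\wt C(t)&=\int_0^t|\wt W_s|_2\Big(1+\norm{\wt\alpha_s}_{\fh_1}^2+\eps\norm{\wt\alpha_s}_{\fh_2}^2\Big)ds,\\
C(t)&=C\Lambda\Big(\jp t+\int_0^t|\wt W_s|_1\,ds\Big).
\end{align*}
If moreover $\wt W\in L^\infty_{\rm loc}(\R_+;H^9_7)$, then $\eps\,\wt C(t)$ may be replaced by $\eps^2\int_0^t|\wt W_s|_3\big(1+\norm{\wt\alpha_s}_{\fh_2}^2\big)ds$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm} contains \cite[Theorem 2.1]{LS}; we refer throughout to the preprint of August 2023. That theorem requires $\wt\alpha\in L^\infty_{\rm loc}(\R_+;\fh_5)$. It asserts \eqref{eq:main} with the bracket in $\wt C(t)$ replaced by
\[
1+\sum_{j=0}^3\eps^{2+j}\norm{\wt W_s}_{H_4^{j+1}}+\sum_{j=0}^4\eps^j\norm{\wt\alpha_s}_{\fh_{j+1}}^2,
\]
and with $\Lambda^2$ and $|\wt W_s|_1+\eps^7\norm{\wt W_s}_{H^8_7}$ in place of $\Lambda$ and $|\wt W_s|_1$ in $C(t)$. Each of these changes enlarges the right-hand side.
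\end{remark}

\begin{remark}
In \cite{LS} the energy $\EMS$ enters $\Lambda$ without the modulus. If $K\ge0$, then $\EMS\ge0$ and there is no difference. If $N\ge K(0)$, then $N^{-1}\EMS\ge-\frac12$ by \eqref{eq:apriori}, and the two versions of $\Lambda$ differ by at most a factor $3$. For sign-changing $K$ and the finitely many $N<K(0)$, nothing keeps the version without modulus away from zero. The proof in \cite{LS} uses its square to bound quantities that are at least $1$, so in this case it has to be read with the modulus as well.
\end{remark}

\subsection{Comparison with the literature}

The only earlier proof of \eqref{eq:main} that we know is the one in \cite{LS}. Leopold \cite{L} uses the result to derive \eqref{eq:VM} from the Pauli--Fierz dynamics. Chong and You \cite{CY} treat the Coulomb interaction in a given static magnetic field, and Ben Porat \cite{BP} obtains the Euler--Maxwell equations from the Maxwell--Schr\"odinger equations for small data. Without magnetic fields, weak convergence to the Vlasov equation was shown in \cite{LP}, and trace norm estimates in \cite{BPSS,LaS}, among other works.

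Several ingredients below are borrowed. The functional $\Xi$ and the treatment of the field through its mode function come from \cite{LS}. The comparison with the Weyl quantization of the classical solution, and the factorization used in Lemma~\ref{lem:weyl}, are due to Benedikter, Porta, Saffirio and Schlein \cite{BPSS}. Estimating $[e^{ik\cdot x},\omega]$ by moving the plane wave from one side of $\omega$ to the other is a device of Benedikter, Porta and Schlein \cite{BPS}, which \cite{LS} also applies to the stability terms. Expanding the resulting curve about its midpoint is the Fourier form of Moyal's expansion \cite{M}. Its second-order accuracy is well known; see \cite{HH} for a recent use. Hilbert--Schmidt bounds on the exchange term are also standard \cite{BPS,LaS}. Our contribution is to arrange these tools so that one elementary lemma handles all electric and magnetic terms directly in the norm $\norm\cdot_*$.

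\subsection{Strategy of the proof}

The argument of \cite{LS} differentiates $D(\omega_t-\wt\omega_t)D$ in time, after regularizing $D$, and estimates eight error terms. It requires commutator bounds for the nonlocal operator $D$, kernel expansions with up to six derivatives of the potentials, and ten weighted Schatten norm inequalities. We avoid this by three changes.

First, the weight $D$ is kept out of the equation. The one-particle propagator is bounded on the semiclassical $H^1$ space by a direct energy estimate, so Duhamel's formula can be applied to $\omega_t-\wt\omega_t$ itself. No commutator with $D$ occurs.

Second, we decompose the coefficients into plane waves before estimating any norm. If $\eps|k|\le1$, a plane wave changes $\norm\cdot_*$ by a bounded factor and Taylor's formula applies. If $\eps|k|>1$, no cancellation is needed. A single trace norm bound for Weyl operators then suffices.

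Third, the exchange term is bounded by $C\eps^2\norm{\omega_t}_*$ and absorbed into the Gr\"onwall inequality. No separate estimate of the kinetic energy is required.

\section{Preliminaries}\label{sec:prelim}

We begin with the potentials and the source term.

\begin{lemma}\label{lem:fields}
Let $n\in\{1,2,3\}$. Then $\norm{\phi\chi}_{\A_n}\le C\norm\phi_{\A_n}\norm\chi_{\A_n}$, $\F[K]\ge0$, and
\begin{gather*}
\norm{a_\alpha}_{\A_0}\le C\norm\alpha_{\hd_{-1/2}},\qquad\norm{a_\alpha}_{\A_1}\le C\norm\alpha_{\hd_{1/2}},\qquad\norm{a_\alpha}_{\A_n}\le C\norm\alpha_{\fh_{n-1}},\\
\norm K_{\A_3}\le C,\qquad\norm{K*\rho}_{\A_3}\le C\norm\rho_{L^1},\qquad\norm{S[J]}_{\hd_{-1/2}\cap\hd_{1/2}}\le C\norm J_{L^1}.
\end{gather*}
\end{lemma}

\begin{proof}
The product estimate follows from $\jp{k+k'}\le\sqrt2\jp k\jp{k'}$. By \eqref{eq:a},
\[
\norm{a_\alpha}_{\A_s}\le C\sum_\lambda\int\jp k^s|k|^{-1/2}|\F[\kappa]|\,|\alpha|\,dk .
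\]
The Cauchy--Schwarz inequality and \eqref{eq:kappa} give the three bounds on $a_\alpha$, because the weights $1$, $\jp k|k|^{-1}$ and $\jp k|k|^{-1/2}$ are at most $\jp k^{3/2}|k|^{-1}$. The function $\F[K]$ is a positive multiple of $|k|^{-2}\F[\kappa]^2$. The remaining bounds follow from \eqref{eq:kappa} and $\norm{\F[g]}_{L^\infty}\le\norm g_{L^1}$.
\end{proof}

In particular $|\nabla_z\wt H_t|\le C_T\jp v$ for $t\le T$, where $C_T$ depends on the solution. By \eqref{eq:VM}, $\wt W$ and $\wt\alpha$ are therefore locally Lipschitz in time, with values in $H^0_6\subset L^1(\jp z^2dz)$ and $\hd_{-1/2}$ respectively.

Next we turn to the Weyl quantization. Differentiating \eqref{eq:Weyl}, or integrating by parts in $v$, gives
\begin{equation}\label{eq:rules}
\begin{aligned}
p_j\Op(g)&=\Op\big(v_jg-\tfrac{i\eps}2\partial_{x_j}g\big),&\Op(g)\,p_j&=\Op\big(v_jg+\tfrac{i\eps}2\partial_{x_j}g\big),\\
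x_j\Op(g)&=\Op\big(x_jg+\tfrac{i\eps}2\partial_{v_j}g\big),&\Op(g)\,x_j&=\Op\big(x_jg-\tfrac{i\eps}2\partial_{v_j}g\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:weyl}
For $g\in H^6_6$ we have $\norm{\Op(g)}_*\le C\sum_{j=0}^6\eps^j\norm g_{H^j_6}$.
\end{lemma}

\begin{proof}
By Plancherel's theorem,
\[
\norm{\Op(g)}_{\fS^2}=(2\pi)^{3/2}N^{1/2}\norm g_{L^2},\qquad\norm{\jp x^{-2}\jp p^{-2}}_{\fS^2}=CN^{1/2}.
\]
Put $p_0=1$. Then $D=\sum_{\mu=0}^3(D^{-1}p_\mu)p_\mu$, and each $D^{-1}p_\mu$ is a contraction. Hence
\[
\norm{\Op(g)}_*\le N^{-1}\sum_{\mu,\nu}\norm{p_\mu\Op(g)p_\nu}_{\fS^1}\le CN^{-1/2}\sum_{\mu,\nu}\norm{\jp p^2\jp x^2p_\mu\Op(g)p_\nu}_{\fS^2}.
\]
By \eqref{eq:rules}, the last operator is $\Op(Qg)$, where $Q$ is a fixed linear combination of products of at most six factors $z_i$ or $\eps\partial_{z_i}$. Since $\eps\le1$, the Leibniz rule gives $\norm{Qg}_{L^2}\le C\sum_{j=0}^6\eps^j\norm g_{H^j_6}$.
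\end{proof}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:comm}
Let $b(x,v)=b^0(x)+\vb(x)\cdot v$ with $\nabla\cdot\vb=0$, and set
\[
\mathcal C=\frac1{i\eps}[b(x,p),\Op(f)],\qquad\mathcal R=\mathcal C-\Op\{b,f\}.
\]
Whenever the norms on the right are finite,
\begin{subequations}
\begin{align}
\norm{\mathcal C}_*&\le C\norm b_{\A_1}|f|_1,\label{eq:stab}\\
\norm{\mathcal R}_*&\le C\eps\big(\norm b_{\A_2}+\eps\norm b_{\A_3}\big)|f|_2,\label{eq:cons1}\\
\norm{\mathcal R}_*&\le C\eps^2\norm b_{\A_3}|f|_3.\label{eq:cons2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Both $\mathcal C$ and $\mathcal R$ are linear in $b$. By Fourier inversion it suffices to prove the estimates, with $\jp k^n$ in place of $\norm b_{\A_n}$, for
\[
b=e^{ik\cdot x}\ell(v),\qquad\ell(v)=c_0+c\cdot v,\qquad|c_0|+|c|\le1,\qquad c\cdot k=0 .
\]
For $\theta\in[-1,1]$ let
\[
T_\theta g=e^{i(1+\theta)k\cdot x/2}\,\Op(g)\,e^{i(1-\theta)k\cdot x/2}.
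\]
Write $\eta=\eps|k|$ and $m(\theta)=(1+(1+\theta)\eta)(1+(1-\theta)\eta)$. Then
\begin{equation}\label{eq:T}
T_0g=\Op(e^{ik\cdot x}g),\qquad\partial_\theta T_\theta g=-\tfrac\eps2T_\theta(k\cdot\nabla_vg),\qquad\norm{T_\theta g}_*\le m(\theta)\norm{\Op(g)}_* .
\end{equation}
The first identity is read off from \eqref{eq:Weyl}, and the second follows from the second line of \eqref{eq:rules}. The inequality holds because $e^{-iq\cdot x}De^{iq\cdot x}=\jp{p+\eps q}\le(1+\eps|q|)\jp p$ is an inequality between Fourier multipliers, so that $\norm{De^{iq\cdot x}D^{-1}}_{\fS^\infty}\le1+\eps|q|$.

Now define
\[
u(\theta)=T_\theta(\ell f),\qquad w(\theta)=-\tfrac{i\eps}2T_\theta(c\cdot\nabla_xf).
\]
Since $c\cdot k=0$, we have $b(x,p)=e^{ik\cdot x}\ell(p)=\ell(p)e^{ik\cdot x}$ and
\[
\{b,f\}=e^{ik\cdot x}\big(ik\cdot\nabla_v(\ell f)-c\cdot\nabla_xf\big).
\]
The first line of \eqref{eq:rules} and \eqref{eq:T} therefore give
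\begin{equation}\label{eq:key}
i\eps\,\mathcal C=u(1)-u(-1)+w(1)+w(-1),\qquad i\eps\Op\{b,f\}=2u'(0)+2w(0).
\end{equation}
Moreover, by \eqref{eq:T} and Lemma~\ref{lem:weyl}, for $0\le n\le3$,
\begin{equation}\label{eq:uw}
\norm{u^{(n)}(\theta)}_*\le Cm(\theta)\,\eta^n|f|_n,\qquad\norm{w^{(n)}(\theta)}_*\le Cm(\theta)\,\eps\,\eta^n|f|_{n+1}.
\end{equation}

If $\eta\le1$, then $m\le4$. Taylor's formula at $\theta=0$, applied to \eqref{eq:key} at orders one, two and three, yields
\begin{align*}
\eps\norm{\mathcal C}_*&\le2\sup\norm{u'}_*+2\sup\norm w_*\le C\eps\jp k|f|_1,\\
\eps\norm{\mathcal R}_*&\le\sup\norm{u''}_*+2\sup\norm{w'}_*\le C\eps^2\jp k^2|f|_2,\\
\eps\norm{\mathcal R}_*&\le\sup\norm{u'''}_*+\sup\norm{w''}_*\le C\eps^3\jp k^3|f|_3 .
\end{align*}
If $\eta>1$, then $m(\pm1)\le3\eta$ and $m(0)\le4\eta^2$. Bounding each term of \eqref{eq:key} separately by \eqref{eq:uw}, we get
\[
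\eps\norm{\mathcal C}_*\le C\eta|f|_1,\qquad\eps\norm{\mathcal R}_*\le C\eta^3|f|_1 .
\]
In both cases the three estimates follow.
\end{proof}

Finally, we need propagators. We use Kato's theorem \cite{K} in the following form (see \cite[Theorem X.70]{RS} and \cite{SG}). Suppose that the operators $H_t$ are self-adjoint on a common domain $\mathcal D$, and that $t\mapsto H_t\psi$ is $C^1$ for every $\psi\in\mathcal D$. Then there is a strongly continuous unitary propagator $U(t,s)$ preserving $\mathcal D$ such that, for $\psi\in\mathcal D$, the function $\psi_t=U(t,s)\psi$ is $C^1$ and solves $i\eps\partial_t\psi_t=H_t\psi_t$.

\begin{lemma}\label{lem:prop}
Let $H_t=h_t$ or $H_t=h_t-X_t$. Then $H_t$ has a unitary propagator $U$. If $G$ is locally Lipschitz in time with values in $\fS^2$ and $\partial_tG_t=\frac1{i\eps}[H_t,G_t]+R_t$ for almost every $t$, then
\begin{equation}\label{eq:Duhamel}
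G_t=U(t,0)G_0U(t,0)^*+\int_0^tU(t,s)R_sU(t,s)^*\,ds .
\end{equation}
For $H_t=h_t$ and $s\le t$,
\begin{equation}\label{eq:H1}
\norm{DU(t,s)D^{-1}}_{\fS^\infty}\le\exp\Big(C\int_s^t\norm{b_\tau}_{\A_1}d\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:classMS} and Lemma~\ref{lem:fields}, the coefficients of $b_t$ are $C^1$ in time with values in $L^\infty$, and $X_t$ is $C^1$ with values in $\fS^2$. By the Kato--Rellich theorem, Kato's theorem applies with $\mathcal D=H^2(\R^3)$. The solutions $\psi_t$ are continuous in $H^2$ because $H_t\psi_t$ is continuous in $L^2$. The equation for $G$ extends by density to an identity of forms on $H^2$. Differentiating $\langle U(s,t)\varphi,G_sU(s,t)\psi\rangle$ in $s$, for $\varphi,\psi\in H^2$, gives \eqref{eq:Duhamel}.

For \eqref{eq:H1}, write $B=b_t(x,p)$. This operator is symmetric on $H^1$, and we have $[p_j,B]=-i\eps(\partial_{x_j}b_t)(x,p)$. Hence
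\[
\frac d{dt}\norm{D\psi_t}^2=\frac2\eps\im\langle p^2\psi_t,B\psi_t\rangle=\frac2\eps\sum_{j=1}^3\im\langle p_j\psi_t,[p_j,B]\psi_t\rangle\le C\norm{b_t}_{\A_1}\norm{D\psi_t}^2 .
\]
Gr\"onwall's lemma and the density of $H^2$ in $H^1$ complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Quantization of the Vlasov--Maxwell equations}

Let $G_t=\omega_t-\wt\omega_t$. This operator is locally Lipschitz in $\fS^2$, and $\Xi$ is locally bounded by Lemma~\ref{lem:weyl}. We omit the time index when no confusion can arise. By \eqref{eq:rules}, $[p^2,\Op(f)]=i\eps\Op\{|v|^2,f\}$. Quantizing \eqref{eq:VM} and subtracting it from \eqref{eq:MS}, we obtain
\begin{subequations}
\begin{align}
\partial_tG&=\frac1{i\eps}[h,G]+R_1+R_2+R_3,\label{eq:G}\\
R_1&=\frac1{i\eps}\big[(b-\wt b)(x,p),\wt\omega\big],\label{eq:R1}\\
R_2&=\frac1{i\eps}\big[\wt b(x,p),\wt\omega\big]-\Op\{\wt b,\wt W\},\label{eq:R2}\\
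R_3&=-\frac1{i\eps}[X,\omega].\label{eq:R3}
\end{align}
\end{subequations}
We also have $\Op(g)(x;x)=N\int g\,dv$ and $p\,\wt\omega+\wt\omega\,p=2\Op(v\wt W)$. Therefore
\begin{align*}
\rho-\wt\rho&=N^{-1}G(x;x),\\
J-\wt J&=N^{-1}(pG+Gp)(x;x)-2(\rho-\wt\rho)\,\wt a-2\rho\,(a-\wt a).
\end{align*}

\subsection{Gr\"onwall estimate}

Proposition~\ref{prop:cons} and Lemma~\ref{lem:fields} give
\begin{equation}\label{eq:bounds}
\norm\rho_{L^1}=1,\qquad\norm a_{\A_1}+\norm{\wt a}_{\A_1}+\norm b_{\A_1}\le C\Lambda,\qquad\norm{a-\wt a}_{\A_1}\le C\,\Xi .
\end{equation}
The $L^1$ norm of the diagonal of a trace class operator is at most its trace norm. Hence $\norm{\rho-\wt\rho}_{L^1}\le\Xi$ and $\norm{J-\wt J}_{L^1}\le C\Lambda\,\Xi$. Duhamel's formula for the two field equations and Lemma~\ref{lem:fields} yield
\begin{equation}\label{eq:field}
\norm{\alpha_t-\wt\alpha_t}_{\hd_{-1/2}\cap\hd_{1/2}}\le\norm{\alpha_0-\wt\alpha_0}_{\hd_{-1/2}\cap\hd_{1/2}}+C\Lambda\int_0^t\Xi(s)\,ds .
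\end{equation}
For the particles, \eqref{eq:G}, Lemma~\ref{lem:prop} and \eqref{eq:bounds} give
\begin{equation}\label{eq:particles}
\norm{G_t}_*\le e^{C\Lambda t}\norm{G_0}_*+\int_0^te^{C\Lambda(t-s)}\norm{R_{1,s}+R_{2,s}+R_{3,s}}_*\,ds .
\end{equation}
It remains to estimate the three terms under the integral.

\paragraph{The term \eqref{eq:R1}.}
We have $b-\wt b=(a+\wt a-2v)\cdot(a-\wt a)+K*(\rho-\wt\rho)$. So $\norm{b-\wt b}_{\A_1}\le C\Lambda\,\Xi$ by Lemma~\ref{lem:fields} and \eqref{eq:bounds}, and \eqref{eq:stab} gives
\[
\norm{R_1}_*\le C\Lambda\,|\wt W|_1\,\Xi .
\]

\paragraph{The term \eqref{eq:R2}.}
Since $\norm{\wt\rho}_{L^1}\le\Lambda$, Lemma~\ref{lem:fields} shows that $\norm{\wt b}_{\A_n}\le C\Lambda(1+\norm{\wt\alpha}_{\fh_{n-1}}^2)$ for $n=2,3$. By \eqref{eq:cons1},
\[
\norm{R_2}_*\le C\Lambda\,r,\qquad r=\eps|\wt W|_2\big(1+\norm{\wt\alpha}_{\fh_1}^2+\eps\norm{\wt\alpha}_{\fh_2}^2\big).
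\]
If $\wt W\in L^\infty_{\rm loc}(\R_+;H^9_7)$, then \eqref{eq:cons2} allows us to take $r=\eps^2|\wt W|_3(1+\norm{\wt\alpha}_{\fh_2}^2)$ instead.

\paragraph{The term \eqref{eq:R3}.}
The functions $K$ and $\nabla K$ are bounded. Applying the product rule to the kernel of $X$ gives $\norm{DX}_{\fS^2}\le CN^{-1}\norm{D\omega}_{\fS^2}$. Since $0\le\omega\le1$, we also have $\norm{D\omega}_{\fS^2}^2\le\Tr(D\omega D)=N\norm\omega_*$. Thus, by Lemma~\ref{lem:weyl},
\[
\norm{R_3}_*\le\frac2{\eps N}\norm{DX}_{\fS^2}\norm{D\omega}_{\fS^2}\le C\eps^2\norm\omega_*\le C\eps^2\big(\Xi+|\wt W|_0\big)\le C(\Xi+r)
\]
for either choice of $r$.

\medskip
We insert these bounds in \eqref{eq:particles} and add \eqref{eq:field}. The function $y(t)=e^{-C\Lambda t}\,\Xi(t)$ then satisfies
\[
y(t)\le\Xi(0)+C\Lambda\int_0^tr_s\,ds+C\Lambda\int_0^t\big(1+|\wt W_s|_1\big)y(s)\,ds .
\]
By Gr\"onwall's lemma,
\[
\Xi(t)\le\Big(\Xi(0)+C\Lambda\int_0^tr_s\,ds\Big)\exp\Big(C\Lambda\Big(2t+\int_0^t|\wt W_s|_1\,ds\Big)\Big).
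\]
Since $\max\{1,C\Lambda\}\le e^{C\Lambda}$, both assertions of Theorem~\ref{thm} follow.\qed

\section{Conservation laws}\label{sec:cons}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
Formula \eqref{eq:Duhamel} with $H_t=h_t-X_t$ and $R_t=0$ shows that $\omega_t=U(t,0)\omega_0U(t,0)^*$. Hence $0\le\omega_t\le1$ and $\Tr\omega_t=N$.

The norm $\norm{\wt b_t}_{\A_2}$ is locally bounded in time. So the Hamiltonian vector field of $\wt H_t$ is locally Lipschitz in $z$ and grows at most linearly, and it generates a global volume-preserving flow. By Sobolev embedding and \eqref{eq:VM}, $\wt W$ is locally Lipschitz in $(t,z)$ and constant along this flow. Hence $\wt W_t\ge0$ and $\norm{\wt W_t}_{L^1}=\norm{\wt W_0}_{L^1}$.

We turn to the energies; time derivatives are taken almost everywhere. The function $e^{i|k|t}\alpha_t$ has derivative $ie^{i|k|t}S[J_t]$ in $\hd_{1/2}$. Using the field equation and then \eqref{eq:aS}, we find
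\begin{equation}\label{eq:fieldenergy}
\frac d{dt}\norm\alpha_{\hd_{1/2}}^2=2\re\langle|k|\alpha,iS[J]\rangle=2\re\langle S[J],\partial_t\alpha\rangle=\int J\cdot\partial_ta\,dx .
\end{equation}
The same identity holds for $\wt\alpha$, $\wt J$ and $\wt a$.

Write $\omega_t=\sum_j\lambda_j|\psi_{j,t}\rangle\langle\psi_{j,t}|$ with $\lambda_j>0$ and $\psi_{j,t}=U(t,0)\psi_{j,0}$, where the $\psi_{j,0}\in H^2$ are eigenvectors of $\omega_0$. Then $\frac d{dt}\langle\psi_{j,t},H_t\psi_{j,t}\rangle=\langle\psi_{j,t},(\partial_tH_t)\psi_{j,t}\rangle$. We may sum the time-integrated identities over $j$, because $\Tr(D\omega_tD)$ is locally bounded. On the classical side, $\int\wt H\{\wt H,\wt W\}\,dz=0$ by integration by parts. Both interaction energies are symmetric quadratic forms, so we obtain
\begin{align*}
\frac d{dt}\Tr(H\omega)&=\Tr\big((\partial_tH)\omega\big)=-N\int J\cdot\partial_ta\,dx+\frac12\frac d{dt}\Tr\big((K*\rho-X)\omega\big),\\
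\frac d{dt}\int\wt H\,\wt W\,dz&=\int(\partial_t\wt H)\,\wt W\,dz=-\int\wt J\cdot\partial_t\wt a\,dx+\frac12\frac d{dt}\int\wt\rho\,K*\wt\rho\,dx .
\end{align*}
Together with \eqref{eq:fieldenergy}, this shows that $\EMS$ and $\EVM$ are constant.

Finally, the kinetic energies are nonnegative, and so are the direct interaction energies because $\F[K]\ge0$. For the same reason $|K|\le K(0)$, so that $\Tr(X\omega)\le N^{-1}K(0)\Tr\omega^2\le K(0)$. This proves \eqref{eq:apriori}.
\end{proof}

\end{document}
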